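\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newlist{nummer}{enumerate}{1}
\setlist[nummer]{label={\rm(\roman*)},itemsep=0.6ex}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{^{(\omega)}}
\newcommand{\below}{\big(\,]{-\infty},E[\,\big)}
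\newcommand{\upto}{\big(\,]{-\infty},E]\,\big)}
\newcommand{\ass}[1]{\textup{(\textsf{#1})}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF EXISTENCE AND UNIQUENESS\\
OF THE INTEGRATED DENSITY OF STATES\\
FOR MAGNETIC SCHR\"ODINGER OPERATORS\\
WITH UNBOUNDED RANDOM POTENTIALS\\}
\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\vspace{0.6cm}

\begin{minipage}{130mm}
This note concerns the integrated density of states of a Schr\"odinger
operator on $\R^d$ with a constant magnetic field and an ergodic potential
which need not be bounded on either side. T.~Hupfer, H.~Leschke, P.~M\"uller
and S.~Warzel [Rev.\ Math.\ Phys.\ {\bf 13} (2001) 1547--1581] showed that,
under a moment condition, the Dirichlet and Neumann eigenvalue counting
functions per volume have the same non-random limit, namely the averaged local
trace of the infinite-volume spectral projection. We give a short proof of
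their theorem by expanding the trace in the cosine modes of unit cubes. Each
mode is handled by the ergodic theorem, and the high modes are removed by a
kinetic-energy bound which we derive by Rumin's method. Functional integrals,
trace-ideal estimates and earlier results for bounded potentials are not needed.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The integrated density of states $N(E)$ of a random Schr\"odinger operator
counts the energy levels below $E$ per unit volume \cite{PaFi92,KiMe07}. The
counting is done in a large box, so one has to show that the infinite-volume
limit exists and depends neither on the realization of the potential nor on the
boundary condition. Without magnetic field such results go back to
\cite{Pas71,Nak77,KiMa82}. With a magnetic field, existence and non-randomness
were obtained in \cite{Mat93,BrHuLe93,Uek94}, and independence of the boundary
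condition in \cite{Nak01} for bounded potentials and in \cite{DoIwMi01} for
potentials bounded from below. Hupfer, Leschke, M\"uller and Warzel
\cite{HLMW01} settled all three questions for constant fields and a large class
of potentials unbounded from below, which includes Gaussian ones.

Our aim is a short proof of their result, Theorem~\ref{Thm:main} below, in its
full generality. Beyond the definition of the operators we use only textbook
facts: the ergodic theorem, Helly's selection theorem with the standard
properties of Stieltjes transforms and weak convergence, and cosine series on a
cube.

The proof in \cite{HLMW01} truncates the potential in order to appeal to the
results just mentioned, and then removes the truncation by trace-norm estimates
for powers of resolvents. We instead write the density-of-states measure as a
sum of \emph{probability} measures, one for each cosine mode of the unit cube.
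For a single mode no trace has to be estimated, and it is irrelevant whether the
operator is bounded from below. The boundary condition drops out because all
the operators agree on test functions. The sum over modes can be cut off,
uniformly in the volume, because the eigenfunctions below $E$ have bounded total
kinetic energy per volume.

\section{Magnetic Schr\"odinger Operators with Ergodic Potentials}

\subsection{Notation}

Let $d\ge2$. For real $L\ge1$ we put $\Lambda_L:=\,]{-L/2},L/2[^{\,d}$, and
$\Lambda(x):=x+\Lambda_1$ is the open unit cube with center $x\in\R^d$. A
bounded open cube $\Gamma$ is \emph{compatible with} $\Z^d$ if its closure is a
union of closures of cubes $\Lambda(j)$, $j\in\Z^d$; its volume is $|\Gamma|$.
We write $\chi_S$ for the indicator function of a set $S$,
$\Theta:=\chi_{]0,\infty[}$ and $a_\pm:=\max\{\pm a,0\}$. The $\Lp^2$-norm is
$\|\cdot\|$, and the scalar product $\langle\cdot,\cdot\rangle$ is antilinear
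in the first entry. Functions on a cube are extended by zero. Integrals without
an indicated measure are Lebesgue integrals.

\subsection{Assumptions and Operators}

A random potential is a jointly measurable map
$\Omega\times\R^d\ni(\omega,y)\mapsto V\om(y)\in\R$, where
$(\Omega,\mathcal A,\PP)$ is a complete probability space with expectation
$\EE$. The hypotheses on $V$ and on the vector potential $A$ are those of
\cite{HLMW01}.
\begin{itemize}[leftmargin=3em]
\item[\ass{C}] $A_k(y)=\frac12\sum_{j=1}^d y_jB_{jk}$ with a constant real
  skew-symmetric matrix $B$.
\item[\ass{S}] For some $p_1>p(d)$ and $p_2>p_1d/[2(p_1-p(d))]$ one has
  \[
    \sup_{j\in\Z^d}\EE\Big[\Big(\int_{\Lambda(j)}|V|^{p_1}\Big)^{p_2/p_1}\Big]<\infty .
  \]
  Here $p(d)=2$ for $d\le3$, $p(d)=d/2$ for $d\ge5$, and $p(4)$ is any number
  above $2$.
\item[\ass{E}] For $G=\Z^d$ or $G=\R^d$ there is an ergodic group
  $\{\cT_x\}_{x\in G}$ of measure-preserving maps of $\Omega$ with
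  $V^{(\cT_x\omega)}(y)=V\om(y-x)$.
\item[\ass{I}] $\sup_{j\in\Z^d}\EE\int_{\Lambda(j)}|V|^{2\vartheta+1}<\infty$,
  where $\vartheta$ is the least integer above $d/4$.
\end{itemize}
Since $2\vartheta+1>1+d/2$, property \ass{I} implies that for all $E\in\R$
\begin{equation}\label{eq:M}
  M(E):=\EE\int_{\Lambda(0)}W_E^{1+d/2}<\infty,
  \qquad\text{where}\quad W_E\om:=\big(1+2E-2V\om\big)_+ .
\end{equation}

Put $\Pi:=\ii\nabla+A$. The operators which occur in the statement of the
theorem are defined by the following known facts; see
\cite[Props.~2.1 and 2.2]{HLMW01b}, and \cite[Prop.~2.3]{FiLeMu00} for
part~(ii).

\begin{proposition}\label{Prop:def}
Assume \ass{C} and \ass{S}. For almost every $\omega$ the realization $V\om$
lies in $\Lp^{p_1}_{\rm loc}(\R^d)\subset\Lp^2_{\rm loc}(\R^d)$ and the
following holds.
\begin{nummer}
\item For every $L$, the form
  $\psi\mapsto\int_{\Lambda_L}\big(\frac12|\Pi\psi|^2+V\om|\psi|^2\big)$ is
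  closed and bounded from below on the Sobolev spaces $W_0^{1,2}(\Lambda_L)$
  and $W^{1,2}(\Lambda_L)$. The associated self-adjoint operators
  $H_{L,\X}\om$, with $\X=\mathrm D$ and $\X=\mathrm N$ respectively, have
  purely discrete spectrum.
\item The operator $\frac12\Pi^2+V\om$ is essentially self-adjoint on
  $\Cc(\R^d)$. Its closure is called $H\om$.
\end{nummer}
\end{proposition}

The number of eigenvalues of $H_{L,\X}\om$ strictly below $E$, counted with
multiplicity, is finite and is denoted by $N_{L,\X}\om(E)$.

\begin{remarks}\label{Rem:setting}\leavevmode
\begin{nummer}
\item The magnetic translations
  $(T_x\psi)(y):=\mathrm e^{\ii A(x)\cdot y}\,\psi(y-x)$, $x\in\R^d$, are
  unitary and preserve $\Cc(\R^d)$. They commute with $\Pi$ because $A$ is
  linear. Hence \ass{E} gives
  \begin{equation}\label{eq:cov}
    H\om\,T_x=T_x\,H^{(\cT_{-x}\omega)},\qquad x\in G .
  \end{equation}
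\item To dispose of measurability questions, note that everything depends on
  $\omega$ only through $V\om$. We may therefore take for $\Omega$ the
  translation-invariant set of all real $v\in\Lp^{p_1}_{\rm loc}(\R^d)$ for
  which $\frac12\Pi^2+v$ is essentially self-adjoint on $\Cc(\R^d)$. It carries
  the $\Lp^{p_1}_{\rm loc}$-topology, the law of $V$, and the translations
  $\cT_x$, which inherit ergodicity. Then Proposition~\ref{Prop:def} holds for
  every $\omega$, and $(x,\omega)\mapsto\cT_x\omega$ is continuous. Moreover,
  $H\om$ is continuous in $\omega$ in the strong resolvent sense
  \cite[Thm.~VIII.25(a)]{ReSi80}, so matrix elements of its spectral
  projections are measurable.
\end{nummer}
\end{remarks}

\section{The Integrated Density of States}

\subsection{Existence and Uniqueness}

The following is Theorem~3.1 of \cite{HLMW01}.

\begin{theorem}\label{Thm:main}
Assume \ass{C}, \ass{S}, \ass{E} and \ass{I}, and let $\Gamma$ be a bounded
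open cube compatible with $\Z^d$. Then
\begin{equation}\label{eq:N}
  N(E):=\frac1{|\Gamma|}\,\EE\Big\{\Tr\big[\chi_\Gamma\,\Theta(E-H)\,\chi_\Gamma\big]\Big\}
\end{equation}
is finite for every $E\in\R$ and does not depend on $\Gamma$. The function $N$
is unbounded and is the left-continuous distribution function of a positive
Borel measure on $\R$. There is an event $\Omega_0$ of probability one such that
\begin{equation}\label{eq:conv}
  \lim_{L\to\infty}L^{-d}\,N_{L,\X}\om(E)=N(E)
\end{equation}
for every $\omega\in\Omega_0$, for $\X=\mathrm D$ and $\X=\mathrm N$, and at
every continuity point $E$ of $N$.
\end{theorem}

\begin{proof}
This is given in Section~\ref{Sec:proof}.
\end{proof}

\begin{remarks}\leavevmode
\begin{nummer}
\item The edge length $L$ runs through all real numbers. Property \ass{S}
  serves only to define the operators, and \ass{I} enters only through
  \eqref{eq:M}. Thus \ass{I} may be weakened to
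  $\EE\int_{\Lambda(0)}V_-^{1+d/2}<\infty$.
\item The proof in \cite{HLMW01}, which extends that of
  \cite[Thm.~5.20]{PaFi92}, is the only earlier one we know of in this
  generality. For the truncated potential it quotes the Dirichlet limit from
  \cite{Uek94,BrHuLe93}, which rests on the Feynman--Kac--It\^o formula, and the
  Dirichlet--Neumann comparison from \cite{Nak01} or \cite{DoIwMi01}. It further
  needs the diamagnetic inequality, trace-ideal estimates in finite and in
  infinite volume, a suspension construction for $G=\Z^d$, and a separate
  tightness argument at $E=-\infty$. None of these is used below.
\item The ideas which we combine are known individually. Bordenave and Lelarge
  \cite{BoLe10} deduce the convergence of eigenvalue distributions of random
  graphs from essential self-adjointness of the limit operator, through the
  criterion \cite[Thm.~VIII.25(a)]{ReSi80}. Proposition~\ref{Prop:mode} is a
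  continuum version of this, and the averaging step in its proof is that of
  Maker's ergodic theorem \cite{Mak40}. Inequality \eqref{eq:LT} is of
  Lieb--Thirring type \cite{LiTh75}. The proof we include is Rumin's
  \cite{Rum11}, which was carried over to Neumann cubes by Lundholm and Solovej
  \cite[App.~B]{LuSo13}. That bounded kinetic energy per volume prevents a loss
  of particles in weak limits was shown for ergodic density matrices by
  Canc\`es, Lahbabi and Lewin \cite[Sect.~2.3]{CaLaLe13}.
\item The proof yields $N(E)\le 2c\,M(E)$ with $c$ depending only on $d$ and
  $B$. For $E\le-1$ we have $W_E\le2V_-\,\chi_{\{2V_->|E|\}}$, hence
  $W_E^{1+d/2}\le|E|^{d/2-2\vartheta}(2V_-)^{2\vartheta+1}$. This recovers the
  bound $N(E)\le C|E|^{d/2-2\vartheta}$ of \cite{HLMW01}.
\end{nummer}
\end{remarks}

\subsection{The Density-of-States Measure as a Sum over Modes}

For $k\in\{0,1,2,\dots\}^d$ let $e_k$ be the function
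$\prod_{j=1}^d\cos\big(\pi k_j(y_j+\frac12)\big)$ on $\Lambda(0)$, normalized
in $\Lp^2$, and put $\lambda_k:=1+\pi^2|k|^2$. These are the eigenfunctions and
eigenvalues of $1-\Delta$ with Neumann boundary condition. So the $e_k$ form an
orthonormal basis of $\Lp^2(\Lambda(0))$, and
\begin{equation}\label{eq:cos}
  \sum_k\lambda_k\,|\langle e_k,\varphi\rangle|^2
  =\int_{\Lambda(0)}\big(|\varphi|^2+|\nabla\varphi|^2\big),
  \qquad \varphi\in W^{1,2}(\Lambda(0)).
\end{equation}
We also note the elementary bounds
\begin{equation}\label{eq:count}
  |e_k|^2\le2^d,\qquad n(t):=\#\{k:\lambda_k\le t\}\le2^d\,t^{d/2}\quad(t>0),
\end{equation}
and that $n(t)=0$ for $t<1$. For each $x\in\R^d$ the functions $T_xe_k$ form an
orthonormal basis of $\Lp^2(\Lambda(x))$. With the mode $k$ we associate the
probability measure
\begin{equation}
  \mu_k(I):=\EE\big\langle e_k,\chi_I(H)\,e_k\big\rangle,
  \qquad I\subseteq\R\ \text{a Borel set}.
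\end{equation}

\begin{lemma}\label{Lem:nu}
Let $\nu:=\sum_k\mu_k$. For every $\Gamma$ as in Theorem~\ref{Thm:main} and
every $E$, the right-hand side of \eqref{eq:N} equals
$\nu\below\in[0,\infty]$.
\end{lemma}

\begin{proof}
Evaluate the trace of the positive operator in \eqref{eq:N} in the orthonormal
basis $\{T_je_k\}$ of $\Lp^2(\Gamma)$, where $j$ runs through the $|\Gamma|$
points of $\Gamma\cap\Z^d$. By \eqref{eq:cov}, the term with index $(j,k)$ has
expectation $\mu_k\below$.
\end{proof}

\section{Proof of the Main Result}\label{Sec:proof}

After recalling two limit theorems in Subsection~\ref{Sub:tools}, we deduce
Theorem~\ref{Thm:main} from two propositions in Subsection~\ref{Sub:main}.
These are proved in Subsections~\ref{Sub:mode} and~\ref{Sub:cut}.

\subsection{On Spatial Averages and Weak Convergence}\label{Sub:tools}

Let $m$ be the counting measure if $G=\Z^d$ and the Lebesgue measure if
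$G=\R^d$. In both cases
\begin{equation}\label{eq:unity}
  \int_G m(\dd x)\,\chi_{\Lambda(x)}=1\qquad\text{almost everywhere on }\R^d .
\end{equation}
The centers of the unit cubes inside $\Lambda_L$ form the set
\[
  G_L:=\{x\in G:\Lambda(x)\subseteq\Lambda_L\}
      =G\cap\big[-\tfrac{L-1}2,\tfrac{L-1}2\big]^d ,
\]
and $G_{L+2}$ contains every $x\in G$ for which $\Lambda(x)$ meets $\Lambda_L$.
We have $m(G_L)\le L^d$ and $m(G_L)/L^d\to1$. In particular
$m(G_{L+a}\setminus G_L)=o(L^d)$ for fixed $a\ge0$. The multi-parameter ergodic
theorem (\cite[Prop.~1.13]{PaFi92}, \cite[Ch.~6]{Kre85}) states that for every
integrable $F$ on $\Omega$
\begin{equation}\label{eq:erg}
  \lim_{L\to\infty}L^{-d}\int_{G_L}m(\dd x)\,F(\cT_{-x}\omega)=\EE F
  \qquad\text{almost surely.}
\end{equation}

We also need the continuity theorem for Stieltjes transforms. Let $\sigma$ be a
probability measure on $\R$ and let $\sigma_L$ be positive measures of mass at
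most one. \emph{If
$\int\sigma_L(\dd E)\,(E-z)^{-1}\to\int\sigma(\dd E)\,(E-z)^{-1}$ for all $z$
in a dense subset of the upper half-plane, then $\sigma_L\to\sigma$ weakly.}
Indeed, every vague limit point has the same Stieltjes transform as $\sigma$
and so equals $\sigma$. Helly's theorem then gives vague convergence, which is
weak because $\sigma$ has mass one. Weak convergence implies, for every
$E\in\R$,
\begin{equation}\label{eq:port}
  \sigma\below\le\liminf_{L\to\infty}\sigma_L\below
  \le\limsup_{L\to\infty}\sigma_L\below\le\sigma\upto .
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:main}}\label{Sub:main}

The finite-volume counterpart of $\mu_k$ is the measure
\begin{equation}\label{eq:muL}
  \mu_{k,L,\X}\om(I):=L^{-d}\int_{G_L}m(\dd x)\,
  \big\langle T_xe_k,\chi_I\big(H_{L,\X}\om\big)\,T_xe_k\big\rangle ,
\end{equation}
whose mass is at most one. The first proposition treats one mode at a time.

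\begin{proposition}\label{Prop:mode}
Almost surely, $\mu_{k,L,\X}\om\to\mu_k$ weakly as $L\to\infty$, for all $k$
and both $\X$.
\end{proposition}

The second one is deterministic. It says that finitely many modes account for
almost all eigenvalues below $E$.

\begin{proposition}\label{Prop:cut}
There is a constant $c$, depending only on $d$ and $B$, such that for all
$\omega$, $\X$, $L\ge1$, $E\in\R$ and $t>0$
\begin{equation*}
  0\le N_{L,\X}\om(E)-L^d\sum_{k:\,\lambda_k\le t}\mu_{k,L,\X}\om\below
  \le\frac ct\int_{\Lambda_L}\big(W_E\om\big)^{1+d/2}
  +n(t)\,m(G_{L+2}\setminus G_L).
\end{equation*}
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:main}]
Let $F_E:=\int_{\Lambda(0)}W_E^{1+d/2}$, which is integrable by \eqref{eq:M}.
Let $\Omega_0$ be an event of probability one on which the conclusion of
Proposition~\ref{Prop:mode} holds and \eqref{eq:erg} holds for all $F_E$ with
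rational $E$. Fix $\omega\in\Omega_0$. By \eqref{eq:unity},
\[
  \limsup_{L\to\infty}L^{-d}\int_{\Lambda_L}\big(W_E\om\big)^{1+d/2}
  \le\limsup_{L\to\infty}L^{-d}\int_{G_{L+2}}m(\dd x)\,F_E(\cT_{-x}\omega)\le M(E).
\]
This holds first for rational $E$, and then for all $E$, since $F_E$ increases
with $E$ and $M$ is continuous.

Now divide the inequalities of Proposition~\ref{Prop:cut} by $L^d$ and apply
\eqref{eq:port} to each of the finitely many modes with $\lambda_k\le t$. For
all $E\in\R$ and $t>0$ we obtain
\begin{equation}\label{eq:sandwich}
\begin{split}
  \sum_{k:\,\lambda_k\le t}\mu_k\below
  &\le\liminf_{L\to\infty}\frac{N_{L,\X}\om(E)}{L^d}\\
  &\le\limsup_{L\to\infty}\frac{N_{L,\X}\om(E)}{L^d}
  \le\sum_{k:\,\lambda_k\le t}\mu_k\upto+\frac{c\,M(E)}t .
\end{split}
\end{equation}
Letting $t\to\infty$ shows that the lower and the upper limit lie between
$\nu\below$ and $\nu\upto$. Taking $t=1/2$, for which the sums are empty, shows
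that they are at most $2c\,M(E)$.

By Lemma~\ref{Lem:nu}, therefore, $N(E)=\nu\below$ is finite and independent of
$\Gamma$. So $\nu$ is a Borel measure and $N$ is its left-continuous
distribution function. It is unbounded because $\nu(\R)=\sum_k1=\infty$. At a
continuity point of $N$ we have $\nu(\{E\})=0$, and \eqref{eq:conv} follows.
\end{proof}

\subsection{Convergence of a Single Mode}\label{Sub:mode}

\begin{proof}[\bf Proof of Proposition~\ref{Prop:mode}]
Fix $k$ and $z$ with $\im z>0$. For $r\in\N$ put
\[
  g(\omega):=\big\langle e_k,(H\om-z)^{-1}e_k\big\rangle,\qquad
  \delta_r(\omega):=\inf_{\varphi\in\Cc(\Lambda_r)}\big\|e_k-(H\om-z)\varphi\big\| .
\]
The function $\delta_r$ takes values in $[0,1]$. It is measurable, being an
infimum of continuous functions of $\omega$ (Remark~\ref{Rem:setting}(ii)).
Essential self-adjointness makes $(H\om-z)\,\Cc(\R^d)$ dense in $\Lp^2(\R^d)$.
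Hence $\delta_r(\omega)\downarrow0$ as $r\to\infty$, and so $\EE\delta_r\to0$.

Let $L\ge r$ and $x\in G_{L-r+1}$, so that $x+\Lambda_r\subseteq\Lambda_L$, and
let $\varphi\in\Cc(\Lambda_r)$. Then $T_x\varphi\in\Cc(\Lambda_L)$. Integration
by parts in the form shows that $T_x\varphi$ lies in the domain of
$H_{L,\X}\om$ for both $\X$, and that $H_{L,\X}\om T_x\varphi=H\om T_x\varphi$.
Consequently, for $K=H_{L,\X}\om$ as well as for $K=H\om$,
\[
  (K-z)^{-1}T_xe_k=T_x\varphi+(K-z)^{-1}w,
  \qquad w:=T_x\big[e_k-(H^{(\cT_{-x}\omega)}-z)\varphi\big],
\]
where we used \eqref{eq:cov}. Subtract the two identities, take the scalar
product with $T_xe_k$, and minimize over $\varphi$. Since
$\|(K-z)^{-1}\|\le1/\im z$, this gives
\begin{equation}\label{eq:local}
  \Big|\big\langle T_xe_k,(H_{L,\X}\om-z)^{-1}T_xe_k\big\rangle-g(\cT_{-x}\omega)\Big|
  \le\frac2{\im z}\,\delta_r(\cT_{-x}\omega).
\end{equation}
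The remaining $x\in G_L$ have measure $o(L^d)$, and for them the left-hand side
is at most $2/\im z$. We integrate over $G_L$ and apply \eqref{eq:erg} to $g$
and $\delta_r$. Almost surely, for both $\X$ and all $r$,
\[
  \limsup_{L\to\infty}\bigg|\int_\R\frac{\mu_{k,L,\X}\om(\dd E)}{E-z}-\EE g\bigg|
  \le\frac2{\im z}\,\EE\delta_r .
\]
Letting $r\to\infty$, we see that the Stieltjes transform of $\mu_{k,L,\X}\om$
at $z$ converges to $\EE g$, which is that of $\mu_k$. One event of probability
one serves for all $k$ and all $z$ with rational real and imaginary parts. The
continuity theorem of Subsection~\ref{Sub:tools} completes the proof.
\end{proof}

\subsection{Removal of the High Modes}\label{Sub:cut}

\begin{proof}[\bf Proof of Proposition~\ref{Prop:cut}]
We suppress $\omega$. Let $\psi_i$, $1\le i\le N_{L,\X}(E)$, be orthonormal
eigenfunctions of $H_{L,\X}$ with eigenvalues below $E$. They belong to
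$W^{1,2}(\Lambda_L)$ for both $\X$, so that
\[
  \varrho:=\sum_i|\psi_i|^2\qquad\text{and}\qquad\tau:=\varrho+\sum_i|\Pi\psi_i|^2
\]
are integrable over $\Lambda_L$. For $x\in\R^d$ with
$\Lambda(x)\subseteq\Lambda_L$ define the occupation numbers
\[
  q_k(x):=\sum_i|\langle T_xe_k,\psi_i\rangle|^2
  =\big\langle T_xe_k,\Theta(E-H_{L,\X})\,T_xe_k\big\rangle\in[0,1].
\]
With $c_1:=2+2\sup_{\Lambda(0)}|A|^2$ they satisfy
\begin{equation}\label{eq:q}
  \sum_kq_k(x)=\int_{\Lambda(x)}\varrho,\qquad
  \sum_k\lambda_k\,q_k(x)\le c_1\int_{\Lambda(x)}\tau .
\end{equation}
The first relation is Parseval's identity. The second follows from
\eqref{eq:cos} with $\varphi=T_x^{-1}\psi_i$, since
$|\nabla\varphi|^2\le2|\Pi\varphi|^2+2|A|^2|\varphi|^2$ and $T_x$ commutes with
$\Pi$. The rest of the proof has three parts.

\medskip\noindent
{\bf a) Covering $\Lambda_L$ by unit cubes.}
For $x\in G_{L+2}$ let $x^*$ be the nearest point of
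$[-\frac{L-1}2,\frac{L-1}2]^d$. Then $x^*=x$ for $x\in G_L$, and in general
$\Lambda(x)\cap\Lambda_L\subseteq\Lambda(x^*)\subseteq\Lambda_L$. Moreover, no
coordinate of $x^*-x$ exceeds $1$ in modulus, so $y\in\Lambda(x^*)$ implies
$x\in y+\Lambda_3$. Together with \eqref{eq:unity} this gives, almost
everywhere,
\begin{equation}\label{eq:cover}
  \int_{G_L}m(\dd x)\,\chi_{\Lambda(x)}\le\chi_{\Lambda_L}
  \le\int_{G_{L+2}}m(\dd x)\,\chi_{\Lambda(x^*)}\le3^d\chi_{\Lambda_L}.
\end{equation}

\medskip\noindent
{\bf b) The kinetic energy.}
Fix a cube $\Lambda(x)\subseteq\Lambda_L$. For $s>0$ let $\psi_i^s$ be the
orthogonal projection of $\psi_i$ onto the span of the $T_xe_k$ with
$\lambda_k\le s$. For $y\in\Lambda(x)$ we have
$\psi_i^s(y)=\langle u,\psi_i\rangle$ with
$u:=\sum_{\lambda_k\le s}\overline{(T_xe_k)(y)}\;T_xe_k$. Bessel's inequality
and \eqref{eq:count} give $\sum_i|\psi_i^s(y)|^2\le\|u\|^2\le4^ds^{d/2}$, hence
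\[
  \varrho(y)\le2\cdot4^d\,s^{d/2}+2\sum_i|\psi_i(y)-\psi_i^s(y)|^2 .
\]
Let $U\ge0$ be a measurable function on $\Lambda_L$. Integrate the last
inequality over $0<s<U(y)$ and then over $y\in\Lambda(x)$. In the last term
extend the $s$-integral to $]0,\infty[$ and use Parseval's identity:
\[
  \int_{\Lambda(x)}U\varrho
  \le2\cdot4^d\int_{\Lambda(x)}U^{1+d/2}
   +2\int_0^\infty\!\dd s\sum_{k:\,\lambda_k>s}q_k(x).
\]
The last integral equals $\sum_k\lambda_kq_k(x)$, which is bounded in
\eqref{eq:q}. Applying this to the cubes $\Lambda(x^*)$ and using
\eqref{eq:cover}, we get, with $c_2:=2\cdot3^d\max\{4^d,c_1\}$,
\begin{equation}\label{eq:LT}
  \int_{\Lambda_L}U\varrho\le c_2\int_{\Lambda_L}U^{1+d/2}+c_2\int_{\Lambda_L}\tau .
\end{equation}
On the other hand,
$\int_{\Lambda_L}\big(\frac12|\Pi\psi_i|^2+(V-E)|\psi_i|^2\big)<0$ for each
$i$. Summation over $i$ gives
$\int_{\Lambda_L}\tau\le\int_{\Lambda_L}W_E\,\varrho$. We choose $U=2c_2W_E$ in
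\eqref{eq:LT}, so that its left-hand side is at least
$2c_2\int_{\Lambda_L}\tau$. As $\tau$ is integrable, we conclude that
\begin{equation}\label{eq:kin}
  \int_{\Lambda_L}\tau\le(2c_2)^{1+d/2}\int_{\Lambda_L}W_E^{1+d/2}.
\end{equation}

\medskip\noindent
{\bf c) Counting the eigenvalues.}
By definition, $N_{L,\X}(E)=\int_{\Lambda_L}\varrho$ and
\[
  L^d\,\mu_{k,L,\X}\below=\int_{G_L}m(\dd x)\,q_k(x).
\]
The lower bound of the proposition thus follows from the identity in
\eqref{eq:q} and the first inequality in \eqref{eq:cover}. For the upper bound
we use the other two inequalities in \eqref{eq:cover}, both relations in
\eqref{eq:q}, and $q_k\le1$:
\begin{align*}
  N_{L,\X}(E)
  &\le\int_{G_{L+2}}m(\dd x)\,\Big(\sum_{k:\,\lambda_k\le t}q_k(x^*)
      +\frac1t\sum_k\lambda_k\,q_k(x^*)\Big)\\
  &\le\sum_{k:\,\lambda_k\le t}\int_{G_L}m(\dd x)\,q_k(x)
      +n(t)\,m(G_{L+2}\setminus G_L)+\frac{3^dc_1}t\int_{\Lambda_L}\tau .
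\end{align*}
By \eqref{eq:kin} this is the assertion, with $c=3^dc_1(2c_2)^{1+d/2}$.
\end{proof}

\end{document}
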